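\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\on}{\operatorname}
\newcommand{\vol}{\on{vol}}
\newcommand{\area}{\on{area}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Ru}{\on{Ru}}
\newcommand{\LCZ}{\on{LCZ}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\twSp}{\widetilde{\on{Sp}}}

\begin{document}

\title{The Ruelle Invariant And Mean Curvature In Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Chaidez and Edtmair between the Ruelle invariant, the systole and the volume of a convex domain $X\subset\R^{2n}$, in the form
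\[\Ru(X)\cdot c(X)\le 4n^2(2n-1)\cdot\vol(X).\]
The original constant exceeds $\exp(8n^4)$. The proof follows a Lagrangian plane tangent to the boundary, which turns no faster than the mean curvature. The same observation yields a lower bound for $\Ru(X)\cdot c(X)$ in every dimension, and explicit dynamically convex domains that are not symplectically convex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In \cite{r1985}, Ruelle attached to a measure preserving flow the average rate at which its linearization rotates. Chaidez and Edtmair discovered that convexity constrains this number for Reeb flows, first in $\R^4$ \cite{ce3d} and then in $\R^{2n}$ \cite{ce}. They used the constraint to show that dynamical convexity, in the sense of Hofer-Wysocki-Zehnder \cite{hwz}, does not imply symplectic convexity.

In this paper, we prove the main inequality of \cite{ce} by a shorter route. It consists of two lemmas of linear algebra, the divergence theorem and the John ellipsoid.

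\subsection{Ruelle Invariant Of A Star-Shaped Domain}\label{subsec:def}
We first fix the definitions. Give $\C^n$ the real inner product $\langle\cdot,\cdot\rangle$, the complex structure $J=i$, the symplectic form $\omega=\langle J\cdot,\cdot\rangle$ and its primitive $\lambda=\frac12\langle Jx,dx\rangle$. A \emph{star-shaped domain} is a set $X=\{H_X\le1\}$, where $H_X$ is homogeneous of degree $2$, and is smooth and positive away from $0$. The flow $\phi_t$ of $J\nabla H_X$ restricts to the Reeb flow of $\lambda$ on $\partial X$. The \emph{systole} $c(X)$ is the least period of a closed orbit on $\partial X$.

The \emph{winding} of a path in $\C\setminus0$ is the total change of its argument, divided by $2\pi$. Let $A_t$ be a path in $\Sp(2n)$ starting at the identity, with polar decomposition $A_t=U_tP_t$, where $U_t$ is unitary and $P_t$ is positive definite. The winding of $\det_\C U_t$ defines the \emph{determinant quasimorphism}
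\[r:\twSp(2n)\to\R.\]

\begin{definition}\label{def:ruelle}
Let $\widetilde\Phi(T,x)\in\twSp(2n)$ be the class of the path $d\phi_t(x)$, $0\le t\le T$. The \emph{Ruelle invariant} of $X$ is
\[\Ru(X):=\lim_{T\to\infty}\frac1T\int_X r(\widetilde\Phi(T,x))\,d\!\vol(x).\]
\end{definition}

\noindent This is the invariant of \cite[Thm.~1.2(d) and \S1.2]{ce}. We check that the limit exists in \S\ref{subsec:quasi}. We use Lebesgue measure throughout. Using $\omega^n$ instead multiplies both $\Ru$ and $\vol$ by $n!$, and leaves the two theorems below unchanged.

\subsection{Symplectic Convexity}
A star-shaped domain is \emph{symplectically convex} if it is symplectomorphic to a convex one. Our main purpose is to prove the following form of \cite[Thm.~1.12]{ce}.

\begin{thm}\label{thm:main}
Every convex, or symplectically convex, star-shaped domain $X\subset\C^n$ satisfies
\[\Ru(X)\cdot c(X)\le 4n^2(2n-1)\cdot\vol(X).\]
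\end{thm}

\emph{Proof Sketch.} Up to a bounded error, $r$ can be read off from the motion of any one Lagrangian plane. Choose a plane tangent to the boundary. It stays tangent, and its rate of turning per unit length is the trace of the second fundamental form on the plane. For a convex boundary this is at most the mean curvature $h$, by which we mean the sum of the principal curvatures. If $X$ contains a ball of radius $\rho$, the Minkowski formulas then give
\[\Ru(X)\le\frac1{2\pi n}\int_{\partial X}h\,d\sigma\le\frac{2n-1}{\pi\rho^2}\cdot\vol(X).\]
After an affine symplectic change of coordinates, the John ellipsoid supplies such a ball with $c(X)\le4n^2\cdot\pi\rho^2$. \qed

\begin{remark}[Earlier Work]
The plan of combining the total mean curvature, the John ellipsoid and the monotonicity of the systole is that of \cite{ce3d}. There the link between rotation and curvature is a formula of Ragazzo-Salom\~ao \cite{rs} for hypersurfaces in $\R^4$. Chaidez and Edtmair predicted in \cite[Rmk.~1.13]{ce} that a curvature bound in higher dimensions would simplify their proof. Lacking one, they bounded $\Ru(X)$ by $\int_X\Delta H_X$ by differentiating the polar decomposition, and controlled that integral by a variational formula and a differential inequality. They also needed the symplectic invariance of $\Ru$, via Gray stability. Proposition \ref{prop:curvature} is the predicted bound, and it makes all of these steps unnecessary.

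Measuring rotation with Lagrangian planes is classical \cite{arnold,bg,cgip}, and we claim no novelty for \S\ref{sec:linear}. Traces of the second fundamental form on tangent Lagrangian planes also occur, for another purpose, in Harvey-Lawson \cite{hl}. The new step is to compute the Ruelle invariant with these planes.
\end{remark}

\begin{remark}[Constant]
The constant in \cite{ce} is $2^{2n+5}n^{2n+3}\exp(8n^4)$. A ball has $\Ru\cdot\,c=n\cdot\vol$, so the optimal constant lies between $n$ and $8n^3$.
\end{remark}

The curvature bound has a lower half, which leads to the reverse inequality. This was proved for $n=2$ in \cite{ce3d} and left open for $n>2$ in \cite[Rmk.~1.13]{ce}.

\begin{thm}\label{thm:lower}
Every symplectically convex star-shaped domain $X\subset\C^n$ satisfies
\[\Ru(X)\cdot c(X)\ge16\,(2n)^{-11}\cdot\vol(X).\]
\end{thm}

\subsection{Dynamical Convexity}
A star-shaped domain in $\C^n$ is \emph{dynamically convex} if each closed Reeb orbit $\gamma$ on its boundary has $\LCZ(\gamma)\ge n+1$, where $\LCZ$ is the lower semicontinuous Conley-Zehnder index. The application of Theorem \ref{thm:main} in \cite{ce} is that such a domain need not be symplectically convex. The examples there come from a smoothing construction of Dardennes-Gutt-Zhang \cite{dgz}. We recover the application with examples of the same toric type, given by one formula.

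\begin{cor}\label{cor:example}
Let $n\ge2$ and $b=\frac1{2n}$. For all small $\epsilon>0$, the domain
\[X_\epsilon:=\big\{z\in\C^n\;:\;\pi\,|z|^{2-2b}\,(|z_1|^2+\epsilon|z|^2)^b\le1\big\}\]
is dynamically convex and is not symplectically convex.
\end{cor}

\subsection*{Outline}
In {\bf\S\ref{sec:linear}}, we compute the rotation of a Lagrangian plane (\S\ref{subsec:lag}) and compare it with $r$ (\S\ref{subsec:quasi}).

In {\bf\S\ref{sec:bound}}, we prove the curvature bound (\S\ref{subsec:curvature}), recall some convex geometry (\S\ref{subsec:convex}) and deduce Theorem \ref{thm:main} (\S\ref{subsec:main}). The proof of the main theorem ends there.

In {\bf\S\ref{sec:lower}} and {\bf\S\ref{sec:toric}}, we prove Theorem \ref{thm:lower} and Corollary \ref{cor:example}, respectively.

\section{Symplectic Linear Algebra}\label{sec:linear}
In this section, $A:[0,T]\to\Sp(2n)$ is a smooth path with $A_0=\on{Id}$, and $L\subset\C^n$ is a Lagrangian subspace.

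\subsection{Rotation Of A Lagrangian Plane}\label{subsec:lag}
Since $JL=L^\perp$, a real basis $e_1,\dots,e_n$ of $L$ is a complex basis of $\C^n$, and it is a unitary basis if it is orthonormal. The same holds for $L_t:=A_tL$. We may therefore define
\[r_L(A):=\text{the winding of }\ t\mapsto{\det}_\C(A_te_1,\dots,A_te_n).\]
A change of basis of $L$ multiplies the determinant by a real constant, and so affects neither $r_L(A)$ nor the logarithmic derivative of the determinant.

\begin{lemma}[Trace Formula]\label{lem:trace}
If $\frac{d}{dt}A_t=JG_tA_t$ with $G_t$ symmetric, then
\[2\pi\cdot r_L(A)=\int_0^T\tr(G_t|_{L_t})\,dt,\]
where $G_t|_{L_t}$ is the restriction of the quadratic form $G_t$.
\end{lemma}

\begin{proof}
Fix $t$ and choose the basis so that the vectors $u_j=A_te_j$ are orthonormal. The logarithmic derivative of the determinant at $t$ is the sum over $j$ of the $u_j$-coordinate of $JG_tu_j$ in the unitary basis $u_1,\dots,u_n$. Its imaginary part is $\sum_j\langle JG_tu_j,Ju_j\rangle=\sum_j\langle G_tu_j,u_j\rangle$.
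\end{proof}

\subsection{Determinant Quasimorphism}\label{subsec:quasi}
The choice of $L$ matters only up to a bounded error.

\begin{lemma}[Comparison]\label{lem:compare}
For all $A$ and $L$, we have $|r(A)-r_L(A)|\le n/4$.
\end{lemma}

\begin{proof}
Write $A_t=U_tP_t$ and take $e_1,\dots,e_n$ orthonormal. Let $a_t+ib_t$ be the complex matrix whose columns are the coordinates of $P_te_1,\dots,P_te_n$ in this basis. Then $r_L(A)-r(A)$ is the winding of $\det(a_t+ib_t)$. The real matrix $a_t=(\langle P_te_k,e_j\rangle)$ is positive definite. The matrix $b_ta_t^{-1}$ is symmetric, because its graph is the Lagrangian $P_tL$. Denoting its eigenvalues by $\beta_j(t)$, we have
\[\det(a_t+ib_t)=\det(a_t)\cdot\prod_j\big(1+i\beta_j(t)\big).\]
So $\sum_j\arctan\beta_j(t)$ is a continuous argument of this determinant. It vanishes at $t=0$ and is bounded by $n\pi/2$ in absolute value.
\end{proof}

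Concatenating paths gives $r_L(gg')=r_{g'L}(g)+r_L(g')$ for $g,g'\in\twSp(2n)$. Thus Lemma \ref{lem:compare} includes the quasimorphism property \cite{bg}
\begin{equation}\label{eq:quasi}
|r(gg')-r(g)-r(g')|\le3n/4.
\end{equation}
By the chain rule, \eqref{eq:quasi} and the invariance of volume, the integral in Definition \ref{def:ruelle} is additive in $T$ up to a bounded error. It is also continuous in $T$, so the limit exists by Fekete's lemma.

\section{Ruelle Bound For Convex Domains}\label{sec:bound}
In this section, we prove Theorem \ref{thm:main}. Fix a symplectomorphism
\[\psi:X\to K\]
from a star-shaped domain to a convex star-shaped domain. Let $\nu$ be the outward unit normal of $Y=\partial K$ and let $\sigma$ be its area measure. The shape operator $S=d\nu:TY\to TY$ is positive semi-definite, and $h=\tr S$.

\subsection{Curvature Bound}\label{subsec:curvature}
The following estimate is the key step. Only its upper half is needed for Theorem \ref{thm:main}.

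\begin{prop}[Curvature Bound]\label{prop:curvature}
The Ruelle invariant of $X$ satisfies
\[\int_Y\langle SJ\nu,J\nu\rangle\,d\sigma\;\le\;2\pi n\cdot\Ru(X)\;\le\;\int_Yh\,d\sigma.\]
\end{prop}

\begin{proof}
We first express $\Ru(X)$ as an integral over $Y$. Set $F=H_X\circ\psi^{-1}$, so that $Y=\{F=1\}$ and $\nabla F=|\nabla F|\,\nu$ on $Y$. Let $\phi^F_t$ and $\widetilde\Phi^F$ be the flow of $J\nabla F$ and its lifted linearization. This flow preserves $F$ and volume, and hence the Liouville measure $dm=d\sigma/|\nabla F|$ on $Y$. We claim that
\begin{equation}\label{eq:boundary}
n\cdot\Ru(X)=\lim_{T\to\infty}\frac1T\int_Yr(\widetilde\Phi^F(T,y))\,dm(y).
\end{equation}
When $\psi=\on{Id}$, this is Definition \ref{def:ruelle} in polar coordinates. Indeed, $\widetilde\Phi(T,x)$ is constant along rays, and the cone measure $\frac1{2n}\langle x,\nu\rangle\,d\sigma$ equals $\frac1n\,dm$ because $\langle x,\nabla H_X\rangle=2$ on $\partial X$. A general $\psi$ conjugates the two flows and identifies the two Liouville measures. Since $X$ is contractible, $d\psi$ lifts to a map $\widetilde\Psi:X\to\twSp(2n)$, and
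\[\widetilde\Phi^F(T,\psi(x))=\widetilde\Psi(\phi_T(x))\cdot\widetilde\Phi(T,x)\cdot\widetilde\Psi(x)^{-1}.\]
By \eqref{eq:quasi} and compactness, the outer factors change $r$ by a bounded amount. This proves \eqref{eq:boundary}.

Now fix $y\in Y$. The $\omega$-complement of $J\nu$ is $TY$, so a Lagrangian plane lies in $TY$ exactly when it contains $J\nu$. Choose such a plane $L\subset T_yY$. The flow preserves $Y$, so $L_t=d\phi^F_t(L)$ is tangent to $Y$ for all $t$. The linearized flow is generated by $J\nabla^2F$, and as quadratic forms on $TY$ we have $\nabla^2F=|\nabla F|\cdot S$. Since $S\ge0$ and $J\nu\in L_t\subset TY$,
\[|\nabla F|\cdot\langle SJ\nu,J\nu\rangle\;\le\;\tr(\nabla^2F|_{L_t})\;\le\;|\nabla F|\cdot h\qquad\text{at the point }\phi^F_t(y).\]
Lemmas \ref{lem:trace} and \ref{lem:compare} turn the right inequality into
\[2\pi\cdot r(\widetilde\Phi^F(T,y))\le\int_0^T(|\nabla F|\cdot h)(\phi^F_t(y))\,dt+\frac{\pi n}2.\]
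The plane $L$ no longer appears. Integrating against the invariant measure $m$ gives
\[2\pi\int_Yr(\widetilde\Phi^F(T,y))\,dm\le T\int_Yh\,d\sigma+\frac{\pi n}2\cdot m(Y).\]
Divide by $T$ and apply \eqref{eq:boundary} to get the upper bound. The left inequality gives the lower bound in the same way.
\end{proof}

\subsection{Convex Geometry}\label{subsec:convex}
An inscribed ball controls the total mean curvature.

\begin{lemma}[Minkowski Formulas]\label{lem:minkowski}
If $K$ contains the ball of radius $\rho$ about $0$, then
\[\area(Y)\le\frac{2n}\rho\cdot\vol(K)\qquad\text{and}\qquad\int_Yh\,d\sigma\le\frac{2n(2n-1)}{\rho^2}\cdot\vol(K).\]
\end{lemma}

\begin{proof}
The position field $x$ has divergence $2n$ on $K$, and its tangential part $x-\langle x,\nu\rangle\nu$ has divergence $2n-1-h\langle x,\nu\rangle$ on $Y$. Therefore
\[\int_Y\langle x,\nu\rangle\,d\sigma=2n\cdot\vol(K)\qquad\text{and}\qquad\int_Yh\,\langle x,\nu\rangle\,d\sigma=(2n-1)\cdot\area(Y).\]
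By convexity, $h\ge0$ and $\langle x,\nu\rangle\ge\rho$ on $Y$. The two estimates follow in turn.
\end{proof}

To find a large ball, we use three classical theorems, as in \cite{ce3d,ce}. They are the only outside results in the proof of Theorem \ref{thm:main}.
\begin{itemize}
\item[(a)] (John \cite{john}) Each convex body in $\R^{2n}$ has a translate lying between $E$ and $2n\cdot E$, for some ellipsoid $E$ centered at $0$.
\item[(b)] (Williamson, see \cite[\S1.7]{hz}) Each ellipsoid centered at $0$ is carried by a linear symplectic map to one of the form $\{\sum_j|z_j|^2/\rho_j^2\le1\}$ with $0<\rho_1\le\dots\le\rho_n$.
\item[(c)] (Monotonicity, see \cite[\S3.5]{hz}) If $K\subset K'$ are convex star-shaped domains, then $c(K)\le c(K')$.
\end{itemize}

\begin{lemma}[John Position]\label{lem:john}
After composing $\psi$ with an affine symplectomorphism, there is a $\rho>0$ such that
\[\{|z|\le\rho\}\subset K\subset\{|z_1|\le2n\rho\}\qquad\text{and}\qquad\pi\rho^2\le c(X)\le4n^2\cdot\pi\rho^2.\]
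\end{lemma}

\begin{proof}
By (a) and (b), we can arrange that $E\subset K\subset2n\cdot E$ with $E$ in the normal form (b). The inclusions hold with $\rho=\rho_1$. The Reeb flow of $E$ rotates $z_j$ with period $\pi\rho_j^2$, so $c(E)=\pi\rho^2$, and (c) gives $\pi\rho^2\le c(K)\le4n^2\pi\rho^2$. Finally, $c(X)=c(K)$. Indeed, $\psi$ matches closed Reeb orbits up to parametrization, and it preserves their periods $\int\lambda$ because $\psi^*\lambda-\lambda$ is exact.
\end{proof}

\subsection{Proof Of Main Estimate}\label{subsec:main}
We now combine the three statements above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\psi$ and $\rho$ as in Lemma \ref{lem:john}. Since $\vol(K)=\vol(X)$, Proposition \ref{prop:curvature} and Lemma \ref{lem:minkowski} give
\[\Ru(X)\le\frac1{2\pi n}\int_Yh\,d\sigma\le\frac{2n-1}{\pi\rho^2}\cdot\vol(X)\le\frac{4n^2(2n-1)}{c(X)}\cdot\vol(X).\qedhere\]
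\end{proof}

\section{Lower Bound For Convex Domains}\label{sec:lower}
In this section, we estimate the left side of Proposition \ref{prop:curvature}. As in the four-dimensional argument of \cite[\S3]{ce3d}, we show that the characteristics must accelerate and then apply Cauchy-Schwarz. Here the acceleration is detected by one integration by parts.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\psi$ and $\rho$ as in Lemma \ref{lem:john}, and write $d=2n$, $V=\vol(K)$ and $W=J\nu$. Let $\Pi$ be the orthogonal projection to the $z_1$-plane, so that $|\Pi x|\le d\rho$ on $K$. Set
\[I=\int_Y|\Pi\nu|^2\,d\sigma\qquad\text{and}\qquad N=\int_Y\langle SW,W\rangle\,d\sigma.\]
The divergence theorem, Cauchy-Schwarz and Lemma \ref{lem:minkowski} give
\begin{equation}\label{eq:I}
2V=\int_Y\langle\Pi x,\nu\rangle\,d\sigma\le d\rho\cdot\Big(\frac{d\cdot V}\rho\Big)^{1/2}I^{1/2},\qquad\text{so that}\qquad I\ge\frac{4V}{d^3\rho}.
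\end{equation}

The field $W=J\nabla F/|\nabla F|$ preserves $\sigma$, since $J\nabla F$ preserves $\sigma/|\nabla F|$. Hence the derivative of any function along $W$ has integral zero. The derivative of $\langle J\nu,\Pi x\rangle$ along $W$ is $\langle JSW,\Pi x\rangle+|\Pi\nu|^2$. Also $|SW|^2\le h\,\langle SW,W\rangle$, because $S\ge0$. Using Lemma \ref{lem:minkowski} again, we find
\[I\le d\rho\int_Y|SW|\,d\sigma\le d\rho\cdot\Big(\int_Yh\,d\sigma\Big)^{1/2}N^{1/2}\le d^2\,V^{1/2}N^{1/2}.\]
With \eqref{eq:I}, this shows that $N\ge16V/(d^{10}\rho^2)$. By Proposition \ref{prop:curvature} and Lemma \ref{lem:john},
\[\Ru(X)\cdot c(X)\ge\frac N{\pi d}\cdot\pi\rho^2\ge\frac{16V}{d^{11}}.\qedhere\]
\end{proof}

\section{Toric Counter-Examples}\label{sec:toric}
In this section, we prove Corollary \ref{cor:example}. Let $n\ge2$, $b=\frac1{2n}$ and $0<\epsilon\le1$. In terms of $\mu_j=\pi|z_j|^2$ and $s=\sum_j\mu_j$, the Hamiltonian of $X_\epsilon$ is
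\[f(\mu)=s^{1-b}(\mu_1+\epsilon s)^b.\]
Every partial derivative $f_j=\partial f/\partial\mu_j$ is positive, and the flow multiplies $z_j$ by $\exp(2\pi itf_j(\mu))$. Thus on a closed orbit of period $T$,
\begin{equation}\label{eq:period}
Tf_j(\mu)\text{ is a positive integer whenever }z_j\ne0.
\end{equation}

\subsection{Dynamical Convexity}
The next lemma is a case of the result on monotone toric domains in \cite[\S5.2]{ce}. We include a proof, using the following standard properties of $\LCZ$ on $\twSp(2n)$ (see \cite[\S4]{gg}). It is lower semicontinuous, invariant under conjugation and additive under direct sums. On the path $\exp(2\pi i\theta t)$, $0\le t\le1$, it equals $2\lceil\theta\rceil-1$.

\begin{lemma}\label{lem:dynconvex}
The domain $X_\epsilon$ is dynamically convex.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed orbit of period $T$ through $z\in\partial X_\epsilon$. The linearized flow preserves the contact hyperplanes. It also preserves the radial and Reeb vector fields, which frame their symplectic complement. That complement contributes $-1$ to the index, so it suffices to show that $\LCZ(\widetilde\Phi(T,z))\ge n$.

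Differentiating the flow gives $d\phi_t(z)=U_t(\on{Id}+tM)$, where
\[U_t=\on{diag}\big(\exp(2\pi itf_j)\big)\qquad\text{and}\qquad(Mv)_j=2\pi i\,z_j\sum_k\frac{\partial f_j}{\partial\mu_k}\,d\mu_k(v).\]
For $0<\delta\le1$, define a symplectic matrix $D_\delta$ as follows. On each coordinate plane with $z_j\ne0$, it scales the direction $iz_j$ by $\delta$ and the direction $z_j$ by $\delta^{-1}$. On the other coordinate planes it is the identity. Then $D_\delta MD_\delta^{-1}=\delta^2M$, and $D_\delta$ commutes with $U_T$ by \eqref{eq:period}. Since $D_1=\on{Id}$, the lifts commute as well. So $\widetilde\Phi(T,z)$ is conjugate to the class of the path $U_t(\on{Id}+\delta^2tM)$. As $\delta\to0$, these classes converge to the class $\widetilde U$ of $U_t$. By lower semicontinuity,
\[\LCZ(\widetilde\Phi(T,z))\ge\LCZ(\widetilde U)=\sum_j\big(2\lceil Tf_j\rceil-1\big)\ge n.\qedhere\]
\end{proof}

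\subsection{Counter-Examples}
It remains to show that $X_\epsilon$ violates Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:example}]
On a closed orbit in $\partial X_\epsilon$, Euler's identity and \eqref{eq:period} give
\[T=\sum_j\mu_j\cdot Tf_j\ge s\ge f/2=1/2,\qquad\text{so that}\qquad c(X_\epsilon)\ge1/2.\]
If no coordinate of $z$ vanishes, the tangent space $L$ to the torus orbit through $z$ is Lagrangian. The linearized flow acts on $L$ by $U_t$, so $r_L(\widetilde\Phi(T,z))=T\sum_jf_j$. Lemma \ref{lem:compare} then yields the toric formula of \cite{hutchings,dgz,ce},
\[\Ru(X_\epsilon)=\int_{X_\epsilon}\sum_jf_j\,d\!\vol.\]
Put $u=\mu_1/s\in[0,1]$. Then $f=s(u+\epsilon)^b$ and $f_1\ge b(u+\epsilon)^{b-1}$. The map $\mu$ pushes Lebesgue measure on $\C^n$ to Lebesgue measure on $[0,\infty)^n$. Integrating over $s$ and using $nb=\frac12$, we get for any continuous function $g$
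\[\int_{X_\epsilon}g(u)\,d\!\vol=\frac1{n\,(n-2)!}\int_0^1g(u)\,(u+\epsilon)^{-1/2}(1-u)^{n-2}\,du.\]
Taking $g=1$ shows that $\vol(X_\epsilon)\le1$. Taking $g=b(u+\epsilon)^{b-1}$ shows that $\Ru(X_\epsilon)\to\infty$ as $\epsilon\to0$, since $b-\frac32<-1$. Thus the inequality of Theorem \ref{thm:main} fails for small $\epsilon$, and $X_\epsilon$ is not symplectically convex. It is dynamically convex by Lemma \ref{lem:dynconvex}.
\end{proof}

\end{document}
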